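# Classical orders of finite global dimension form a bounded family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a discrete valuation ring with uniformizing parameter $\pi$ and quotient field $Q$, and let $\mathcal O$ be any $D$-order of finite global dimension in $M_n(Q)$. It is proved that $\pi^{n^2-1}\mathcal M\subseteq\mathcal O$ for every order $\mathcal M$ containing $\mathcal O$, and that the global dimension of $\mathcal O$ is bounded by a function of $n$ alone. Hence these orders satisfy the descending chain condition, and they fall into finitely many conjugacy classes when the residue field is finite. This removes the hypothesis "tiled" from theorems of Tarsy and Jategaonkar.

Over regular local rings of arbitrary dimension, uniform bounds are obtained for the global dimension and for the multiplicity of the discriminant. In a product of matrix algebras, the descending chain condition is shown to hold precisely when all factors have the same size.

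## 1. Introduction

Finite global dimension tends to keep an order close to a maximal one. The simplest instance is the family
$$\begin{pmatrix}D&D\\ \pi^jD&D\end{pmatrix},\qquad j\ge0,$$
in which the global dimension is finite only for $j\le1$.

In 1970, Tarsy [14] conjectured that a classical order of finite global dimension in $M_n(Q)$ has global dimension at most $n-1$. This bound was refuted by Fujita [3], and larger counterexamples were found by Rump [11] and Jansen and Odenthal [6]. The underlying question remains: how far does $n$ restrict such an order?

For *tiled* orders, those containing $n$ nonzero orthogonal idempotents, there are answers. Tarsy [15] showed that only finitely many finite global dimensions occur. Jategaonkar [7] showed that the tiled orders of finite global dimension form finitely many conjugacy classes and satisfy the descending chain condition. See [4, Section 4] for a survey. We know of no corresponding results for general classical orders, which have no exponent matrix and occur in continuous families. Our first goal is to supply them.

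**Theorem A.** *Let $D$ be a discrete valuation ring with uniformizing parameter $\pi$, and let $A$ be a central simple algebra of dimension $n^2$ over its quotient field.*

1. *If $\mathcal O\subseteq\mathcal M$ are orders in $A$ and $\operatorname{gl\,dim}\mathcal O<\infty$, then $\pi^{n^2-1}\mathcal M\subseteq\mathcal O$.*
2. *The orders of finite global dimension in $A$ satisfy the descending chain condition. If $D/\pi D$ is finite, they form finitely many conjugacy classes.*
3. *Their global dimensions are bounded by a number depending only on $n$.*

The hypotheses cannot simply be dropped. For $A=M_n(Q)$ with $n\ge17$, the number of conjugacy classes is finite *only* when the residue field is finite (Example 5.3). In $M_{n_1}(Q)\times\cdots\times M_{n_m}(Q)$, the descending chain condition holds if and only if $n_1=\cdots=n_m$ (Theorem 3.6).

Our second goal is a version in higher dimensions.

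**Theorem B.** *Let $R$ be a regular local ring of dimension $d$ with quotient field $Q$, and let $\mathcal O$ be an $R$-free order of finite global dimension in $M_n(Q)$. Then $\operatorname{gl\,dim}\mathcal O-d$ is bounded in terms of $n$, and the multiplicity of the discriminant of $\mathcal O$ is bounded in terms of $n$ and $d$.*

The proofs pass through the finite dimensional algebra $\Lambda=\mathcal O/\pi\mathcal O$. Goodearl and Huisgen-Zimmermann [4, Theorem 4.3] showed that, when $\mathcal O$ has finite global dimension, the syzygies of every $\Lambda$-module eventually repeat with period two. We use the modules for which the repeating part vanishes. These include all modules which lift modulo $\pi^2$, by an argument from the theory of weak liftings of Auslander, Ding and Solberg [2].

The central new point is that a *bimodule* which lifts modulo $\pi^2$ has dimension divisible by $n^2$. It follows that the elementary divisors of $\mathcal O$ in $\mathcal M$ cannot skip a power of $\pi$. A one-sided precursor for tiled orders is an observation of Kirkman and Kuzmanovich, recorded in [4, Section 4]. The bound on global dimensions applies Schofield's semicontinuity method [12] to the self-injective dimension of $\Lambda$.

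We do not obtain optimal constants. The best exponent in Theorem A(1) for $M_n(Q)$ lies between $n-1$ and $n^2-1$, and the bounds in Theorems A(3) and B are not explicit.

### Terminology

Throughout, $R$ is a regular local ring of dimension $d$, with maximal ideal $\mathfrak m$, residue field $K$ and quotient field $Q$. Its completion is $\widehat R$, with quotient field $\widehat Q$. When $d=1$ we write $R=D$ and $\mathfrak m=\pi D$.

An *order* in a finite dimensional $Q$-algebra $A$ is an $R$-subalgebra $\mathcal O$ which is finitely generated and free over $R$ and spans $A$. We set $\Lambda=\mathcal O/\mathfrak m\mathcal O$. Modules are finitely generated, and are left modules unless stated otherwise. The ring $R$ acts centrally on bimodules, and $QX$ stands for $Q\otimes_RX$.

We call $A$ *analytically simple* if $\widehat Q\otimes_QA$ is simple. Central simple algebras have this property, and so do all simple algebras when $R$ is complete.

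The following facts are standard; compare [4, Proposition 4.2].

**Proposition 1.1.** *Let $\mathcal O$ be an order.*

(a) *Its left and right global dimensions agree and equal the largest projective dimension of a simple module. They are unchanged by completion of $R$.*

(b) *If $\operatorname{gl\,dim}\Lambda<\infty$, then $\operatorname{gl\,dim}\mathcal O<\infty$.*

(c) *If $\operatorname{gl\,dim}\mathcal O<\infty$, then $\operatorname{gl\,dim}\mathcal O=d+\operatorname{i\,dim}{}_\Lambda\Lambda$.*

*Proof.* Part (a) holds for all module-finite algebras over commutative noetherian local rings. Every simple $\mathcal O$-module $S$ is a $\Lambda$-module, and $\operatorname{p\,dim}_{\mathcal O}S\le\operatorname{p\,dim}_\Lambda S+d$. This gives (b). For (c), use Rees's isomorphism $\operatorname{Ext}^{i+d}_{\mathcal O}(S,\mathcal O)\cong\operatorname{Ext}^i_\Lambda(S,\Lambda)$. Over either ring, the dimension in question is the largest degree in which these groups fail to vanish for some $S$. ∎

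## 2. Modules which lift to first order

Throughout this section, $\mathcal O$ is an order of finite global dimension.

**Definition 2.1.** A *first order module* is an $\mathcal O$-module $Y$ which is annihilated by $\mathfrak m^2$ and free over $R/\mathfrak m^2$. Its *rank* is $\dim_KY/\mathfrak mY$. *First order bimodules* are defined in the same way.

The next lemma is essentially contained in [2]. We include the proof.

**Lemma 2.2.** *Let $x$ be a central non-zero-divisor in a noetherian ring $\Gamma$, and let $E$ be a $\Gamma$-module on which multiplication by $x$ has kernel $xE$. If $M=E/xE$ has finite projective dimension over $\Gamma$, then it has finite projective dimension over $\Gamma/x\Gamma$.*

*Proof.* Write $E=P/X$ with $P$ projective, and put $Z=X+xP$, so that $M=P/Z$. The module $Z$ has finite projective dimension over $\Gamma$, and $x$ acts injectively on it. Reducing a finite projective resolution of $Z$ modulo $x$ shows that $Z/xZ$ has finite projective dimension over $\Gamma/x\Gamma$.

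If $p\in P$ and $xp\in X$, then the image of $p$ in $E$ lies in $xE$, so $p\in Z$. Thus $X\cap xP\subseteq xZ$, and consequently
$$Z/xZ=(X+xZ)/xZ\ \oplus\ xP/xZ .$$
The second summand is isomorphic to $P/Z=M$. ∎

**Proposition 2.3.** *If $Y$ is a first order module, then $Y/\mathfrak mY$ has finite projective dimension over $\Lambda$.*

*Proof.* Let $x_1,\dots,x_d$ be a regular system of parameters, and set $\Gamma_i=\mathcal O/(x_1,\dots,x_i)$. We show by induction on $i$ that $M=Y/\mathfrak mY$ has finite projective dimension over $\Gamma_i$. For $\Gamma_0=\mathcal O$ this holds by hypothesis.

For $i\ge1$, consider the $\Gamma_{i-1}$-module $E=Y/\sum_{l\ne i}x_lY$. It is free over a local ring of length two whose maximal ideal is generated by $x_i$. So the kernel of $x_i$ on $E$ is $x_iE$, and $E/x_iE=M$. Since $x_i$ is a non-zero-divisor in $\Gamma_{i-1}$, Lemma 2.2 completes the induction. ∎

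**Theorem 2.4.** *Let $\mathcal O$ be an order of finite global dimension in $A=A_0\times\cdots\times A_0$, where $A_0$ is analytically simple of dimension $N$.*

(a) *If $A_0=M_n(Q)$, the rank of every first order module is divisible by $n$.*

(b) *The rank of every first order bimodule is divisible by $N$.*

*Proof.* Completion does not change the first order modules, so we may assume that $R$ is complete. Let $v$ be the dimension of the simple $A_0$-module. Then $A_0$ is a direct sum of $N/v$ copies of that module. We begin with two remarks.

First, idempotents lift from $\Lambda$ to $\mathcal O$. So every projective $\Lambda$-module has the form $P/\mathfrak mP$ with $P$ projective over $\mathcal O$, and its dimension is $\dim_QQP\in v\mathbb Z$. Therefore
$$v\mid\dim_KM\quad\text{whenever }\operatorname{p\,dim}_\Lambda M<\infty. \tag{1}$$
Together with Proposition 2.3, this proves (a).

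Second, every $A$-module has the form $QX$ for an $\mathcal O$-module $X$, and $X$ has a finite projective resolution. Therefore
$$\text{the classes }[QP],\text{ with }P\text{ projective over }\mathcal O,\text{ generate }K_0(A). \tag{2}$$

Now let $Y$ be a first order bimodule and put $U=Y/\mathfrak mY$. By Proposition 2.3, $U$ has finite projective dimension over $\Lambda$ on both sides. Choose a resolution of the right module $U$,
$$0\to P'_r/\mathfrak mP'_r\to\cdots\to P'_0/\mathfrak mP'_0\to U\to0,$$
with projective right $\mathcal O$-modules $P'_i$. Define a homomorphism $\Phi\colon K_0(A)\to\mathbb Z$ by
$$\Phi([V])=\sum_i(-1)^i\dim_Q\,(QP'_i\otimes_AV).$$

Let $P$ be a projective left $\mathcal O$-module. Tensoring the resolution with $P$ preserves exactness, and each $P'_i\otimes_{\mathcal O}P$ is free over $R$. Hence
$$\dim_K(U\otimes_{\mathcal O}P)=\Phi([QP]).$$
On the other hand, the left module $U\otimes_{\mathcal O}P$ is a direct summand of a finite sum of copies of $U$, so it has finite projective dimension over $\Lambda$. By (1), $\Phi([QP])$ is divisible by $v$. By (2), *all* values of $\Phi$ are then divisible by $v$.

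Finally, $[A]$ is divisible by $N/v$ in $K_0(A)$. Thus $\dim_KU=\Phi([A])$ is divisible by $N$. ∎

## 3. Orders over discrete valuation rings

We now specialize to $R=D$.

**Definition 3.1.** Let $X$ and $Y$ be full $D$-lattices in a $Q$-space of dimension $r$. There are a basis $y_1,\dots,y_r$ of $Y$ and integers $d_1\le\cdots\le d_r$ such that the elements $\pi^{d_i}y_i$ form a basis of $X$. We call the $d_i$ the *exponents of $X$ in $Y$*. A *gap* is an integer $j$ with $d_1<j<d_r$ which is not an exponent.

**Theorem 3.2.** *Let $\mathcal O$ and $A$ be as in Theorem 2.4. The exponents of $X$ in $Y$ have no gap in either of the following cases.*

(a) *$X$ and $Y$ are full lattices in one simple factor of $A$, and both are $\mathcal O$-sub-bimodules.*

(b) *$A=M_n(Q)$, and $X$ and $Y$ are full $\mathcal O$-stable lattices in $Q^n$.*

*Proof.* Suppose that $j$ is a gap, and consider
$$E=(X+\pi^{j+1}Y)\big/(\pi^2X+\pi^{j+1}Y).$$
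This is an $\mathcal O$-bimodule in case (a) and an $\mathcal O$-module in case (b).

Compute $E$ in the basis $y_1,\dots,y_r$. If $d_i\le j-1$, the $i$-th coordinate contributes $\pi^{d_i}D/\pi^{d_i+2}D$. If $d_i\ge j+1$, it contributes nothing. So $E$ is free over $D/\pi^2D$, and its rank is the number of exponents below $j$. This number lies strictly between $0$ and $r$. Since $r=N$ in case (a) and $r=n$ in case (b), we have contradicted Theorem 2.4. ∎

The following corollary contains parts (1) and (2) of Theorem A.

**Corollary 3.3.** *Let $A$ be central simple of dimension $N$, and let $\mathcal O\subseteq\mathcal M$ be orders in $A$ with $\operatorname{gl\,dim}\mathcal O<\infty$. Then*
$$\pi^{N-1}\mathcal M\subseteq\mathcal O\qquad\text{and}\qquad\operatorname{length}_D(\mathcal M/\mathcal O)\le N(N-1)/2 .$$
*In particular, the orders of finite global dimension in $A$ satisfy the descending chain condition. If $K$ is finite, they form finitely many conjugacy classes.*

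*Proof.* The exponents of $\mathcal O$ in $\mathcal M$ are nonnegative, and $d_1=0$ because $1\notin\pi\mathcal M$. By Theorem 3.2(a), $d_i\le i-1$ for all $i$. This gives both inequalities, and the second one bounds the length of any descending chain.

Every order in $A$ lies in a maximal order, and all maximal orders are conjugate [9, (10.4), (18.7)]. So each order of finite global dimension is conjugate to one lying between $\pi^{N-1}\mathcal M_0$ and $\mathcal M_0$, for a fixed maximal order $\mathcal M_0$. If $K$ is finite, so is $\mathcal M_0/\pi^{N-1}\mathcal M_0$. ∎

There is also a global consequence, in the style of Hermite's theorem on number fields.

**Corollary 3.4.** *Let $A$ be a central simple algebra over a number field $F$, and let $\Sigma$ be a finite set of nonzero primes of the ring of integers of $F$. Up to conjugacy, $A$ contains only finitely many orders over this ring which have finite global dimension and are maximal at all primes outside $\Sigma$.*

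*Proof.* By the Jordan–Zassenhaus theorem [9, Section 26], the maximal orders in $A$ form finitely many conjugacy classes. Let $\mathcal O$ be an order of the given kind inside a maximal order $\mathcal M$, and let $\mathfrak s$ be the product of the primes in $\Sigma$. Localization preserves finiteness of the global dimension. So Corollary 3.3 gives $\mathfrak s^{N-1}\mathcal M\subseteq\mathcal O$, where $N=\dim_FA$. The ring $\mathcal M/\mathfrak s^{N-1}\mathcal M$ is finite. ∎

When idempotents of rank one are available, the bounds become linear. Part (b) below recovers Jategaonkar's finiteness theorem for tiled orders, over any residue field.

**Corollary 3.5.** *Let $\mathcal O$ be an order of finite global dimension in $M_n(Q)$.*

(a) *If $\mathcal O$ contains an idempotent of rank one, then $\pi^{2n-2}\mathcal M\subseteq\mathcal O$ for every maximal order $\mathcal M\supseteq\mathcal O$.*

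(b) *If $\mathcal O=(\pi^{\lambda_{ij}}D)$ is tiled, then $\lambda_{ij}+\lambda_{ji}\le n-1$ for all $i,j$.*

*Proof.* (a) Let $e$ be such an idempotent. The smallest exponent of $\mathcal Oe$ in $\mathcal Me$ is $0$, so $\pi^{n-1}\mathcal Me\subseteq\mathcal Oe$ by Theorem 3.2(b). Symmetrically, $\pi^{n-1}e\mathcal M\subseteq e\mathcal O$. Multiply these inclusions and use $\mathcal Me\mathcal M=\mathcal M$.

(b) The exponents of the $j$-th column of $\mathcal O$ in the $i$-th column are the numbers $\lambda_{lj}-\lambda_{li}$ for $1\le l\le n$. They include $\lambda_{ij}$ and $-\lambda_{ji}$, and they have no gap. ∎

We next determine the split semisimple algebras for which boundedness persists.

**Theorem 3.6.** *For $A=M_{n_1}(Q)\times\cdots\times M_{n_m}(Q)$, the following conditions are equivalent.*

(a) *$n_1=\cdots=n_m$.*

(b) *There is an integer $c$ such that $\pi^c\mathcal M\subseteq\mathcal O$ whenever $\mathcal O$ is an order of finite global dimension in $A$ and $\mathcal M\supseteq\mathcal O$ is maximal.*

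(c) *The orders of finite global dimension in $A$ satisfy the descending chain condition.*

*Proof.* (a) ⇒ (b). Write $n$ for the common size, and put $b=n^2-1$. By Corollary 3.3 we may assume $m\ge2$, and we may also assume that $D$ is complete. Let $\epsilon_1,\dots,\epsilon_m$ be the primitive central idempotents of $A$. Then $\mathcal M=\prod_s\mathcal M_s$, where $\mathcal M_s=\mathcal M\epsilon_s\cong M_n(D)$. Applying Theorem 3.2(a) to $\mathcal O\epsilon_s\subseteq\mathcal M_s$, we find
$$\pi^b\mathcal M_s\subseteq\mathcal O\epsilon_s. \tag{3}$$

It remains to separate the factors. Fix $s\ne t$, and let $\mathfrak a_t$ be the ideal $\{a\in\mathcal O\mid a\epsilon_t=0\}$.

Every projective $\mathcal O$-module is a sum of modules $\mathcal Oe$ with $e$ idempotent. By (2), there is therefore an idempotent $e\in\mathcal O$ for which the matrices $e\epsilon_s$ and $e\epsilon_t$ have different ranks $\rho$ and $\rho'$. Replacing $e$ by $1-e$ if necessary, we may assume $\rho>\rho'$. Choose matrix units $E_{ij}$ in $\mathcal M_s$ with $e\epsilon_s=E_{11}+\cdots+E_{\rho\rho}$.

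By (3), there are $2\rho-1$ elements of $e\mathcal Oe$ whose $s$-th components are
$$\pi^bE_{11},\ \pi^bE_{12},\ \pi^bE_{22},\ \pi^bE_{23},\ \dots,\ \pi^bE_{\rho\rho}.$$
Let $a$ be the value of the standard polynomial of degree $2\rho-1$ on these elements. Only one ordering of the displayed matrix units has nonzero product, so $a\epsilon_s=\pi^{(2\rho-1)b}E_{1\rho}$. Moreover, $eAe\,\epsilon_t\cong M_{\rho'}(Q)$ and $2\rho-1\ge2\rho'$, so $a\epsilon_t=0$ by the Amitsur–Levitzki theorem [1].

Thus $a\in\mathfrak a_t$. Multiplying $a$ on both sides by elements of $\mathcal O$ and using (3) again, we obtain
$$\pi^{(2n+1)b}\mathcal M_s\subseteq\mathfrak a_t\epsilon_s .$$
The product of the ideals $\mathfrak a_t$ for $t\ne s$ lies in $\mathcal O\cap A\epsilon_s$, and hence contains $\pi^{(m-1)(2n+1)b}\mathcal M_s$. So (b) holds with $c=(m-1)(2n+1)b$.

(b) ⇒ (c). A descending chain lies in a single maximal order $\mathcal M$, and $\mathcal M/\pi^c\mathcal M$ has finite length.

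(c) ⇒ (a). If two sizes differ, take the chain of Example 5.2 below in those two factors, and fixed maximal orders in the others. ∎

## 4. Bounds which do not depend on the base ring

We return to an arbitrary regular local ring $R$. The first lemma is Schofield's argument [12], with self-injective dimension in place of global dimension.

**Lemma 4.1.** *For every $N$ there is an integer $h(N)$ with the following property. If $\Lambda$ is an $N$-dimensional algebra over any field and $\operatorname{i\,dim}{}_\Lambda\Lambda<\infty$, then $\operatorname{i\,dim}{}_\Lambda\Lambda\le h(N)$.*

*Proof.* Let $T$ be the commutative ring generated by the structure constants of a unital associative algebra of rank $N$ and the coordinates of its identity, subject only to the associativity and unit laws. This ring is noetherian. Let $\mathcal A$ be the corresponding $T$-algebra.

Starting from the right $\mathcal A$-module $W_0=\operatorname{Hom}_T(\mathcal A,T)$, choose exact sequences
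$$0\to W_{i+1}\to F_i\to W_i\to0$$
with $F_i$ finitely generated and free over $\mathcal A$. They split over $T$, and so remain exact under every base change.

Let $\mathfrak p$ be a prime of $T$ with residue field $\kappa$. For each simple left $\mathcal A_{\mathfrak p}$-module $S$, we have
$$\operatorname{Tor}_1^{\mathcal A_{\mathfrak p}}((W_i)_{\mathfrak p},S)\cong\operatorname{Tor}_1^{\kappa\otimes\mathcal A}(\kappa\otimes W_i,S).$$
Over either ring, projectivity is equivalent to the vanishing of these groups for all $S$. Hence $\kappa\otimes W_i$ is projective precisely when $(W_i)_{\mathfrak p}$ is.

The set $U_i$ of primes where this happens is the complement of the support of the finitely generated $T$-module $\operatorname{Ext}^1_{\mathcal A}(W_i,W_{i+1})$. So the $U_i$ form an ascending chain of open subsets of $\operatorname{Spec}T$. The chain becomes stationary at some index $h(N)$.

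Any $N$-dimensional algebra $\Lambda$ arises by field extension from one of the algebras $\kappa\otimes\mathcal A$. Field extension preserves and reflects projectivity, and $\operatorname{i\,dim}{}_\Lambda\Lambda$ is the projective dimension of the dual of ${}_\Lambda\Lambda$. Thus $\operatorname{i\,dim}{}_\Lambda\Lambda\le i$ if and only if $\mathfrak p\in U_i$, and the lemma follows. ∎

**Theorem 4.2.** *If $\mathcal O$ is an order of rank $N$ and finite global dimension, then $\operatorname{gl\,dim}\mathcal O\le d+h(N)$.*

*Proof.* Combine Lemma 4.1 with Proposition 1.1(c). ∎

This completes the proof of Theorem A. By [4, Corollary 4.4], it also shows that for classical orders of finite global dimension in $M_n(Q)$, the global repetition index of $\mathcal O/\pi\mathcal O$ is at most $h(n^2)$.

A *trace* on $\mathcal O$ is an $R$-linear map $\tau\colon\mathcal O\to R$ with $\tau(ab)=\tau(ba)$. Its *discriminant* is $\det(\tau(a_ia_j))$, where $a_1,\dots,a_N$ is an $R$-basis of $\mathcal O$. The discriminant is well defined up to a unit.

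**Theorem 4.3.** *For all $N$ and $d$ there is an integer $\mu(N,d)$ with the following property. Let $R$ be any regular local ring of dimension $d$, and let $\mathcal O$ be an order of finite global dimension in an analytically simple algebra of dimension $N$. Then the discriminant of every surjective trace on $\mathcal O$ lies outside $\mathfrak m^{\mu(N,d)}$.*

*Proof.* Suppose not. Then there are examples $(R_\nu,\mathcal O_\nu,\tau_\nu)$, for $\nu\in\mathbb N$, whose discriminants lie in $\mathfrak m_\nu^\nu$. Choose a basis of each $\mathcal O_\nu$ whose first member has trace $1$.

We pass to a completed ultraproduct, as in [13]. Let $R^*$ be an ultraproduct of the $R_\nu$ with respect to a nonprincipal ultrafilter, and let $\mathfrak m^*$ be its maximal ideal. Each $\mathfrak m_\nu$ has $d$ generators, so $R^*/(\mathfrak m^*)^j$ is the ultraproduct of the rings $R_\nu/\mathfrak m_\nu^j$. Put
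$$\widetilde R=\varprojlim_j R^*/(\mathfrak m^*)^j .$$
This is a complete local ring whose associated graded ring is a polynomial ring in $d$ variables over a field. So it is noetherian and regular of dimension $d$. Write $\widetilde{\mathfrak m}$ for its maximal ideal.

The structure constants of the $\mathcal O_\nu$ and the values of the $\tau_\nu$ define an $\widetilde R$-algebra $\widetilde{\mathcal O}$, free of rank $N$, with a trace $\widetilde\tau$. This trace takes the value $1$, and its discriminant is zero. Therefore the two-sided ideal
$$I=\{a\in\widetilde{\mathcal O}\mid\widetilde\tau(a\widetilde{\mathcal O})=0\}$$
has rank $\rho$ with $0<\rho<N$.

Resolve $I$ by finitely generated free modules over $\widetilde{\mathcal O}\otimes_{\widetilde R}\widetilde{\mathcal O}^{\rm op}$, and let $Y$ be the $d$-th syzygy. Since $\widetilde R$ is regular of dimension $d$, the bimodule $Y$ is free over $\widetilde R$. Its rank $r$ is congruent to $\pm\rho$ modulo $N^2$. In particular, $N$ does not divide $r$.

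The bimodule structure on $Y/\widetilde{\mathfrak m}^2Y$ is given by $2N$ matrices of size $r$ over $R^*/(\mathfrak m^*)^2$, satisfying finitely many equations. By Łoś's theorem, the corresponding equations have a solution over $R_\nu/\mathfrak m_\nu^2$ for some $\nu$. This produces a first order $\mathcal O_\nu$-bimodule of rank $r$, contrary to Theorem 2.4(b). ∎

*Proof of Theorem B.* The first assertion is Theorem 4.2. For the second, the matrix trace maps $\mathcal O$ into $R$, because $R$ is integrally closed. By Theorem 4.3, it suffices to show that this trace is surjective. We may check this after completion. Then (2) shows that the ranks of the idempotents of $\mathcal O$ have greatest common divisor $1$. The trace of an idempotent is its rank, so $1$ lies in the image of the trace. ∎

## 5. Examples

In this section $R=D$. The first example is well known. It shows that Corollary 3.5(b) is sharp and that the exponent in Theorem A(1) must be at least $n-1$.

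**Example 5.1.** Let $n\ge2$, and let $\mathcal O=(\pi^{\lambda_{ij}}D)$ with $\lambda_{ij}=\max(i-j,0)$. Write $P_1,\dots,P_n$ for its columns. Then $\operatorname{rad}P_1=\pi P_2$ and $\operatorname{rad}P_n=P_{n-1}$. For $1<j<n$,
$$\operatorname{rad}P_j=P_{j-1}+\pi P_{j+1}\qquad\text{and}\qquad P_{j-1}\cap\pi P_{j+1}=\pi P_j .$$
Thus $\operatorname{gl\,dim}\mathcal O\le2$, while $\lambda_{n1}=n-1$. ∎

The second example supplies the chain needed for Theorem 3.6.

**Example 5.2.** Let $a>b\ge1$. For $j\ge1$, let $\mathcal O_j\subseteq M_a(D)\times M_b(D)$ consist of the pairs
$$\left(\begin{pmatrix}w&x\\ y&z\end{pmatrix},\,w'\right)\qquad\text{with}\quad w\equiv w'\ \text{ and }\ y\equiv0\pmod{\pi^j},$$
where $w$ is a $b\times b$ block. These orders form a strictly descending chain.

Each is Morita equivalent to the corresponding order for $a=2$, $b=1$. That order has the basis $e_1,e_2,\alpha,\beta,\alpha\beta$, where
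$$e_1=(E_{11},1),\quad e_2=(E_{22},0),\quad\alpha=(E_{12},0),\quad\beta=(\pi^jE_{21},0),$$
and it satisfies $\beta\alpha=\pi^je_2$. Modulo $\pi$ we obtain the path algebra of an oriented 2-cycle with the single relation $\beta\alpha=0$. This algebra has global dimension $2$. By Proposition 1.1, $\operatorname{gl\,dim}\mathcal O_j=3$ for all $j$. ∎

Our last example shows that the bounded family of Theorem A still reflects all finite dimensional algebras of finite global dimension.

**Example 5.3.** Let $B$ be a unital subalgebra of $M_{n-1}(K)$, and let $\widetilde B$ be its preimage in $M_{n-1}(D)$. Consider the order
$$\mathcal O(B)=\begin{pmatrix}D&\pi D^{1\times(n-1)}\\ D^{(n-1)\times1}&\widetilde B\end{pmatrix}\subseteq M_n(Q).$$
We claim that
$$\operatorname{gl\,dim}B\le\operatorname{gl\,dim}\mathcal O(B)\le\operatorname{gl\,dim}B+2 .$$

Write $\mathcal O=\mathcal O(B)$, $e=E_{11}$ and $I=\mathcal Oe\mathcal O$. Then $\mathcal O/I\cong B$, and every column of $I$ is isomorphic to $\mathcal Oe$. So $I$ is idempotent and projective as a left module. Hence $\operatorname{Tor}_i^{\mathcal O}(B,B)=0$ for $i>0$, and Ext groups between $B$-modules are the same over $B$ and over $\mathcal O$. This gives the first inequality.

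Every $B$-module has projective dimension at most $\operatorname{gl\,dim}B+1$ over $\mathcal O$. The only simple $\mathcal O$-module which is not a $B$-module is the quotient of $\mathcal Oe/\pi\mathcal Oe$ by the $B$-module $K^{n-1}$. Since $\mathcal Oe/\pi\mathcal Oe$ has projective dimension $1$, the second inequality follows.

In particular, any bound for the finite global dimensions of orders in $M_n(Q)$ also bounds those of all $K$-algebras of dimension $n-1$. So an explicit form of Theorem A(3) would include an explicit form of Schofield's theorem; see [5, Section 4] for that problem.

Now let $K$ be infinite and $n\ge17$. The canonical algebras of type $(2,2,2,2)$ have dimension $16$ and global dimension $2$, and they fall into infinitely many isomorphism classes [10, Section 3.7]. Each embeds unitally in $M_{n-1}(K)$, via the regular representation together with one-dimensional modules.

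An order has only finitely many idempotent ideals, since such an ideal is determined by its image modulo the radical. So a single order has only finitely many quotients by idempotent ideals. Consequently the orders $\mathcal O(B)$, with $B$ canonical of this type, represent infinitely many conjugacy classes of orders of global dimension at most $4$ in $M_n(Q)$. Thus, in contrast to the tiled case, the finiteness statement in Theorem A(2) needs a finite residue field. (Tiled orders containing $\pi M_n(D)$, as $\mathcal O(B)$ does, were studied in [8].) ∎
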